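\documentclass[12pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\newtheorem{example}[define]{Example}
\theoremstyle{remark}
\newtheorem{remark}[define]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[define]{Theorem}
\newtheorem{lemma}[define]{Lemma}
\newtheorem{prop}[define]{Proposition}

\newcommand{\B}{\mathscr B}
\newcommand{\E}{\mathscr E}
\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\cat}{\mathbf{Cat}}
\newcommand{\fib}{\mathbf{Fib}}
\newcommand{\icat}{\mathbf{ICat}}
\newcommand{\psmon}{\mathbf{PsMon}}
\newcommand{\dblfib}{\mathbf{DblFib}}
\newcommand{\dbltwocat}{\mathbf{Dbl2Cat}}
\newcommand{\Span}{\mathbb S\mathbf{pan}}
\newcommand{\ISpan}{\mathbf I\Span(\cat)}
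\newcommand{\src}{\mathsf{src}}
\newcommand{\tgt}{\mathsf{tgt}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\Tau}{\mathrm T}
\newcommand{\Iota}{\mathrm I}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Representation Theorem\\ for Double Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a direct proof of the representation theorem of Cruttwell, Lambert, Pronk, and Szyld, which identifies double fibrations with lax double pseudo functors into spans of categories. The proof rests on one elementary lemma: reindexing along isomorphisms can be erased from an equation by passing to the total category. Erasure turns each coherence axiom on the indexed side into the corresponding axiom for a double category or a double functor. No pseudo monoids or auxiliary double 2-categories are needed.
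\end{abstract}

\section{Introduction}

The aim of this paper is to simplify the proof of the main theorem of \cite{CLPS}. That theorem extends the correspondence between fibrations and indexed categories to double categories. It provides equivalences
\[
\dblfib\simeq\ISpan\qquad\text{and}\qquad \dblfib(\BB)\simeq\dbltwocat(\BB^{op},\Span(\cat)),
\]
the first over varying bases and the second over a fixed pseudo double category $\BB$. We begin by describing the earlier work, and then explain where the simplification comes from.

In \cite{MV}, building on \cite{Shulman}, Moeller and Vasilakopoulou treat the monoidal case by taking pseudo monoids on both sides of the equivalence $\fib\simeq\icat$. In \cite{Lambert}, Lambert treats the discrete case over a strict base, using the elements construction of Par\'e \cite{Pare}; see also \cite{FM}. Patterson discusses the double Grothendieck construction from the viewpoint of internal categories in \cite{PatBlog} and applies it to decorated cospans in \cite{Pat}. More recently, Arkor, Bourke, and Ko \cite{ABK} have used enhanced sketches to explain the different presentations of double fibrations by internalization. That subject belongs to the second result of \cite{CLPS}, on internal fibrations, which we do not discuss.

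The only proof of the general representation theorem known to us is the original one. It develops pseudo monoids in double 2-categories, builds three auxiliary double 2-categories, and passes along the chain
\[
\psmon(\Span_c(\fib))\simeq\psmon(\Span_t(\icat))\cong\psmon(\mathbb P(\Span(\cat)))\cong\ISpan .
\]
Its authors explain in \cite[\S 3]{CLPS} why they take this route. A direct comparison is possible, but they expect the associators, the unitors, and their coherence conditions to make it laborious.

We show that this labor can be avoided. The indexed axioms are complicated because they contain reindexing functors and the constraint cells that move those functors around. However, every reindexing in these axioms is along an \emph{isomorphism} $f$. The chosen Cartesian arrow $f^*x\to x$ is then invertible in the total category, and conjugation by these arrows removes all the reindexing functors and turns all the constraints into identities. What remains is an axiom for a double category or a double functor. Thus a single lemma (Lemma \ref{lem:erasure}) deals with every axiom, for objects and for morphisms, in both directions. It replaces the whole chain above.

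The translation of the \emph{data} is not new: it is the elements construction of \cite{CLPS}, which extends those of \cite{Pare,MV}. Testing an equation by composing with a Cartesian arrow is also a standard device, going back to \cite{SGA1} and used for instance in \cite{Shulman} and \cite[\S 4]{CLPS}. Our contribution is to organize that device into a lemma from which the theorem follows directly. We quote Grothendieck's construction of a fibration from a pseudo functor, and we use no result of \cite{CLPS}.

The sections are arranged in the following way.
\begin{itemize}
\item Section \ref{sec:double} fixes notation for fibrations and recalls double fibrations.
\item Section \ref{sec:rep} recalls the indexed notions, proves the erasure lemma, and deduces the representation theorem (Theorem \ref{thm:main}).
\item Appendix \ref{sec:app} proves, for completeness, the classical facts on Cartesian functors that we use.
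\end{itemize}

\section{Double Fibrations}\label{sec:double}

This section collects the definitions on the fibred side, first for categories and then for double categories.

\subsection{Preliminaries on Fibrations}

All fibrations $P\colon\E\to\B$ are cloven. We write $\E_b$ for the fibre over $b$, and $c_f\colon f^*x\to x$ for the chosen lift of $f\colon a\to b$ at $x\in\E_b$. We do not assume that $c_1$ is an identity. An arrow is \textbf{vertical} if it lies over an identity. Every arrow over $f$ is $c_f\circ u$ for a unique vertical $u$, which is invertible exactly when the arrow is Cartesian. If $f$ is invertible, then so is $c_f$.

The fibres form a pseudo functor $F_P\colon\B^{op}\to\cat$. The action of $f^*$ on vertical arrows and the constraints $\eta\colon1\Rightarrow1^*$ and $\gamma\colon f^*g^*\Rightarrow(gf)^*$ are determined by
\begin{equation}\label{eq:constraints}
c_f\circ f^*u=u\circ c_f,\qquad c_1\circ\eta=1,\qquad c_{gf}\circ\gamma=c_g\circ c_f .
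\end{equation}
Conversely, a pseudo functor $F\colon\B^{op}\to\cat$ has a category of elements $\int F$ \cite[Exp.~VI, \S 8]{SGA1}. Its objects are pairs $(b,x)$ with $x\in Fb$, and its arrows are pairs $(f,u)\colon(a,w)\to(b,x)$ with $u\colon w\to F(f)x$. The projection $P\colon\int F\to\B$ is a fibration cloven by the arrows $(f,1)$. The isomorphisms $Fb\cong(\int F)_b$ given by $u\mapsto(1,\eta u)$ identify $F$ with $F_P$, including the reindexing functors and the constraints.

Let $P'\colon\E'\to\B'$ be a second fibration. A functor $G\colon\E\to\E'$ over $K\colon\B\to\B'$ is \textbf{Cartesian} if it preserves Cartesian arrows. It restricts to functors $G_b\colon\E_b\to\E'_{Kb}$, and there are unique natural isomorphisms $G_f\colon G_af^*\Rightarrow(Kf)^*G_b$ such that
\begin{equation}\label{eq:pseudonat}
c_{Kf}\circ G_f=G(c_f).
\end{equation}
We call a pseudo natural transformation \textbf{strict} if its constraints are identities. Given $\tau\colon F_P\Rightarrow F_{P'}K^{op}$ and a natural transformation $\kappa\colon J\Rightarrow K$, we write $\kappa^*\tau\colon F_P\Rightarrow F_{P'}J^{op}$ for the composite transformation with components $\kappa_b^*\tau_b$.

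\begin{prop}\label{prop:classical}
\begin{enumerate}
\item The assignment $G\mapsto(G_b,G_f)$ is a bijection from Cartesian functors over $K$ to pseudo natural transformations $F_P\Rightarrow F_{P'}K^{op}$. It preserves identities and composites, and it matches cleavage-preserving functors with strict transformations.
\item If $G,G'$ over $K$ correspond to $\tau,\tau'$, then modifications $\tau\Rrightarrow\tau'$ are the same as natural transformations $G\Rightarrow G'$ with vertical components.
\item If $G$ corresponds to $\tau$, and $\kappa^*G$ denotes the functor corresponding to $\kappa^*\tau$, then the chosen lifts form a natural transformation $c_\kappa\colon\kappa^*G\Rightarrow G$ over $\kappa$.
\end{enumerate}
\end{prop}

These facts are part of the classical equivalence $\fib\simeq\icat$, reviewed in \cite[\S 2.1]{MV}. A proof is given in Appendix \ref{sec:app}.

\subsection{Double Fibrations}

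Double categories are always pseudo. A double category $\BB$ has functors $\src,\tgt\colon\B_1\to\B_0$, a unit $y\colon\B_0\to\B_1$, and a composition $\otimes\colon\B_2\to\B_1$. Here $\B_k=\B_1\times_{\B_0}\dots\times_{\B_0}\B_1$ is the category of composable strings of length $k$. We require $\src\,y=\tgt\,y=1$, $\src\,\otimes=\src\,\pi_1$, and $\tgt\,\otimes=\tgt\,\pi_2$. There are also natural isomorphisms
\[
\fa\colon(m\otimes n)\otimes p\to m\otimes(n\otimes p),\qquad \fl\colon y(\src\,m)\otimes m\to m,\qquad \fr\colon m\otimes y(\tgt\,m)\to m .
\]
They are \textbf{globular}, meaning that $\src$ and $\tgt$ send them to identities, and they satisfy
\begin{align}
\fa\circ\fa&=(1\otimes\fa)\circ\fa\circ(\fa\otimes1),\tag{D1}\label{D1}\\
(1\otimes\fl)\circ\fa&=\fr\otimes1.\tag{D2}\label{D2}
\end{align}
A \textbf{lax double functor} $K\colon\BB\to\BB'$ consists of functors $K_0,K_1$ commuting with $\src$ and $\tgt$, and globular natural transformations $\kappa\colon Km\otimes Kn\to K(m\otimes n)$ and $\upsilon\colon yKA\to KyA$, such that
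\begin{gather}
K\fa\circ\kappa\circ(\kappa\otimes1)=\kappa\circ(1\otimes\kappa)\circ\fa',\tag{D3}\label{D3}\\
K\fl\circ\kappa\circ(\upsilon\otimes1)=\fl',\qquad K\fr\circ\kappa\circ(1\otimes\upsilon)=\fr'.\tag{D4}\label{D4}
\end{gather}
It is \textbf{pseudo} if $\kappa$ and $\upsilon$ are invertible, and \textbf{strict} if they are identities.

A \textbf{cloven graph} over $\BB$ is a pair of fibrations $P_i\colon\E_i\to\B_i$, $i=0,1$, with cleavage-preserving functors $\src,\tgt\colon\E_1\to\E_0$ over those of $\BB$. It induces functors $P_k\colon\E_k\to\B_k$ on strings.

\begin{lemma}\label{lem:strings}
Each $P_k$ is a fibration, cloven componentwise. An arrow of $\E_k$ is Cartesian if and only if its components are.
\end{lemma}
\begin{proof}
The functors $\src$ and $\tgt$ preserve chosen lifts, and hence all Cartesian arrows. A factorization problem for a string of Cartesian arrows has a unique solution in each component. Adjacent solutions agree in $\E_0$, where they solve the same problem for a $P_0$-Cartesian arrow. So such a string is Cartesian. The chosen lifts of a string of cells form a string, which gives the cleavage. Any other Cartesian arrow differs from a chosen one by an isomorphism, so its components are Cartesian.
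\end{proof}

\begin{define}[\cite{CLPS}]\label{def:dblfib}
A \textbf{double fibration} $P\colon\EE\to\BB$ is a cloven graph over $\BB$ with a double category structure on $\E_1\rightrightarrows\E_0$, such that $P$ is a strict double functor and $y\colon\E_0\to\E_1$ and $\otimes\colon\E_2\to\E_1$ are Cartesian. A \textbf{morphism} $(H,K)\colon P\to P'$ is a pair of pseudo double functors with $P'H=KP$ such that $H_0$ and $H_1$ are Cartesian. These form the category $\dblfib$. Fixing the base $\BB$ and requiring $K=1$ gives $\dblfib(\BB)$.
\end{define}

By Lemma \ref{lem:strings}, the $P_k$ are the iterated 2-pullbacks in $\fib$. So this is the definition of a pseudo category in $\fib$ with cleavage-preserving source and target, and of a pseudo functor between two such, written out. We use bars for structure on total categories: $\bar\fa,\bar\fl,\bar\fr$ belong to $\EE$ and lie over $\fa,\fl,\fr$, while $\bar\kappa,\bar\upsilon$ belong to $H$ and lie over $\kappa,\upsilon$.

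\section{Representation Theorem}\label{sec:rep}

In this section we recall the indexed side of the correspondence, prove the erasure lemma, and apply it twice, once to objects and once to morphisms.

\subsection{Lax Double Pseudo Functors}

The proarrows of $\Span(\cat)$ are spans of categories, composed by pullback. Their morphisms and 2-cells are triples commuting strictly with the legs. Hence a span-valued pseudo functor, transformation, or modification is a triple of $\cat$-valued ones commuting strictly with the legs. In the definitions of \cite[\S 3.2]{CLPS}, the outer members of each triple are prescribed by the source, target, and globularity conditions, so we record only the apex and the legs. We identify iterated pullbacks with categories of strings.

An \textbf{indexed graph} on $\BB$ consists of pseudo functors $F_i\colon\B_i^{op}\to\cat$, $i=0,1$, and strict transformations $L\colon F_1\Rightarrow F_0\,\src^{op}$ and $R\colon F_1\Rightarrow F_0\,\tgt^{op}$. It induces pseudo functors $F_k\colon\B_k^{op}\to\cat$. The category $F_k(m_1,\dots,m_k)$ consists of the strings $(x_1,\dots,x_k)$ with $x_j\in F_1m_j$ and $Rx_j=Lx_{j+1}$, and all the structure of $F_k$ is componentwise.

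\begin{define}\label{def:lax}
A \textbf{lax double pseudo functor} $F\colon\BB^{op}\to\Span(\cat)$ is an indexed graph on $\BB$ together with
\begin{enumerate}
\item pseudo natural transformations $\phi\colon F_2\Rightarrow F_1\otimes^{op}$ and $\iota\colon F_0\Rightarrow F_1y^{op}$ such that $L\phi=L\pi_1$, $R\phi=R\pi_2$, and $L\iota=R\iota=1$;
\item invertible modifications
\[
\Phi\colon\phi(\phi\times1)\Rrightarrow\fa^*\phi(1\times\phi),\qquad
\Lambda_l\colon\phi\langle\iota L,1\rangle\Rrightarrow\fl^*,\qquad
\Lambda_r\colon\phi\langle1,\iota R\rangle\Rrightarrow\fr^*,
\]
which are \textbf{globular}, meaning that $L$ and $R$ send their components to the unit constraint $\eta$;
\end{enumerate}
subject to the axioms
\begin{align}
\Phi\circ\Phi&\doteq(1\times\Phi)\circ\Phi\circ(\Phi\times1),\tag{F1}\label{F1}\\
(1\times\Lambda_l)\circ\Phi&\doteq\Lambda_r\times1.\tag{F2}\label{F2}
\end{align}
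\end{define}

As in \cite{CLPS}, the axioms are displayed with the structural isomorphisms suppressed; this is the meaning of $\doteq$. Each side is the composite of the displayed modifications, suitably whiskered, with \textbf{constraints} inserted to make the composites defined and parallel. The constraints are $\eta$, $\gamma$, the pseudo naturality cells, and their inverses, all taken at invertible arrows of the base. The factor $1$ in an expression such as $\Phi\times1$ stands for $\eta$.

For example, writing $vw$ for $\phi(v,w)$, axiom \eqref{F1} says that
\[
((vw)x)z\xrightarrow{\ \Phi\ }\fa^*\big((vw)(xz)\big)\xrightarrow{\ \Phi\ }\fa^*\fa^*\big(v(w(xz))\big)
\]
is equal to
\begin{align*}
((vw)x)z&\xrightarrow{\Phi\times1}\big(\fa^*(v(wx))\big)(1^*z)\cong(\fa\otimes1)^*\big((v(wx))z\big)\\
&\xrightarrow{\ \Phi\ }(\fa\otimes1)^*\fa^*\big(v((wx)z)\big)\xrightarrow{1\times\Phi}(\fa\otimes1)^*\fa^*\big((1^*v)(\fa^*(w(xz)))\big)\\
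&\cong(\fa\otimes1)^*\fa^*(1\otimes\fa)^*\big(v(w(xz))\big)\cong\fa^*\fa^*\big(v(w(xz))\big).
\end{align*}
The first two unlabelled isomorphisms are constraints of $\phi$. The last is built from $\gamma$, using \eqref{D1} in $\BB$. The proof below applies to any way of inserting the constraints, and so shows that the choice does not matter.

\begin{define}\label{def:morphism}
Let $F,F'$ be lax double pseudo functors on $\BB,\BB'$. A \textbf{morphism} $(K,\tau)\colon F\to F'$ consists of
\begin{enumerate}
\item a pseudo double functor $K\colon\BB\to\BB'$, with comparison cells $\kappa,\upsilon$;
\item pseudo natural transformations $\tau_i\colon F_i\Rightarrow F'_iK_i^{op}$, $i=0,1$, with $L'\tau_1=\tau_0L$ and $R'\tau_1=\tau_0R$;
\item invertible globular modifications $\Tau\colon\phi'(\tau_1\times\tau_1)\Rrightarrow\kappa^*\tau_1\phi$ and $\Iota\colon\iota'\tau_0\Rrightarrow\upsilon^*\tau_1\iota$;
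\end{enumerate}
subject to the axioms
\begin{gather}
\tau_1\Phi\circ\Tau\circ(\Tau\times1)\doteq\Tau\circ(1\times\Tau)\circ\Phi',\tag{F3}\label{F3}\\
\tau_1\Lambda_l\circ\Tau\circ(\Iota\times1)\doteq\Lambda'_l,\qquad
\tau_1\Lambda_r\circ\Tau\circ(1\times\Iota)\doteq\Lambda'_r.\tag{F4}\label{F4}
\end{gather}
Its composite with $(K',\tau')$ is $(K'K,\tau'\tau)$, with modifications $\tau'_1\Tau\circ\Tau'$ and $\tau'_1\Iota\circ\Iota'$, whiskered and with constraints inserted. The modifications of an identity morphism are unit constraints. This defines $\ISpan$. Fixing $\BB$, requiring $K=1$, and omitting $\kappa^*$ and $\upsilon^*$ gives $\dbltwocat(\BB^{op},\Span(\cat))$. In that case globularity means that $L'$ and $R'$ send $\Tau$ and $\Iota$ to identities.
\end{define}

\begin{remark}\label{rem:conventions}
Three conventions should be compared with those of \cite{CLPS}. Our proof covers each of the alternatives.
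\begin{enumerate}
\item There, double categories are \textbf{normalized}: $\fl$ and $\fr$ are identities. Likewise $F$ is normalized when $\BB$ is and $\Lambda_l,\Lambda_r$ are the unit constraints, that is, identities once $1^*$ is suppressed. We do not need to assume this.
\item Since morphisms of $\dblfib$ are pseudo, we have taken $K$ pseudo and $\Tau,\Iota$ invertible. This is what the homomorphisms of pseudo monoids in \cite[\S 3.3]{CLPS} give. The definition of a transformation in \cite[\S 3.2]{CLPS} also allows non-invertible $\Tau,\Iota$. These will correspond to lax $H$.
\item A morphism is also written there as a transformation $F\Rightarrow F'K^{op}$. The composite $F'K^{op}$ has comparison $(\kappa^{-1})^*\phi'$, which is strictly globular when the unit constraints are identities. In this form $\Tau$ is reindexed along $\kappa^{-1}$ on its domain, rather than along $\kappa$ on its codomain. The same choice of side exists for the other modifications.
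\end{enumerate}
\end{remark}

\subsection{Erasing Reindexing Functors}

This subsection concerns ordinary fibrations only. A \textbf{word} $W$ is a composable list of functors between fibres, each of which is either
\begin{itemize}
\item the restriction $G_b$ of a specified Cartesian functor $G$, or
\item the reindexing functor $f^*$ along a specified \emph{isomorphism} $f$.
\end{itemize}
We also write $W$ for the composite. The \textbf{erasure} $|W|$ is obtained by deleting the reindexing functors and composing the functors $G$. It is a functor between total categories. For $x$ in the domain fibre of $W$, define an isomorphism $\eps_W\colon Wx\to|W|x$ in the total category by
\[
\eps_{\emptyset}=1,\qquad\eps_{G_bW}=G(\eps_W),\qquad\eps_{f^*W}=\eps_W\circ c_f .
\]
By induction and \eqref{eq:constraints}, $\eps_W$ is natural with respect to vertical arrows. Induction on $V$ gives
\begin{equation}\label{eq:concat}
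\eps_{VW}=|V|(\eps_W)\circ\eps_V .
\end{equation}
Regrouping adjacent restrictions of Cartesian functors changes neither $|W|$ nor $\eps_W$.

\begin{define}
Let $U,V$ be parallel words. A natural transformation $\omega\colon U\Rightarrow V$ \textbf{erases to} a natural transformation $\alpha\colon|U|\Rightarrow|V|$ if $\eps_V\circ\omega_x=\alpha_x\circ\eps_U$ for every $x$ in the domain fibre. A modification erases to $\alpha$ if each of its component transformations does.
\end{define}

\begin{lemma}[Erasure]\label{lem:erasure}
\begin{enumerate}
\item The constraints $\eta$, $\gamma$, and $G_f$ at invertible arrows, and their inverses, erase to identities.
\item Suppose $\omega$ erases to $\alpha$ and $\omega'$ to $\alpha'$. Then, whenever the expressions are defined, $\omega'\circ\omega$ erases to $\alpha'\circ\alpha$, and for a word $W$ the whiskerings $W\omega$ and $\omega W$ erase to $|W|\alpha$ and $\alpha|W|$.
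\item Suppose $\omega,\omega'\colon U\Rightarrow V$ erase to $\alpha,\alpha'$. Then $\omega=\omega'$ if and only if $\alpha_x=\alpha'_x$ for every $x$ in the domain fibre.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 restates \eqref{eq:constraints} and \eqref{eq:pseudonat}. In item 2, the claim about composites is immediate. For whiskering, let $\omega\colon U\Rightarrow V$ and use \eqref{eq:concat}. Naturality of $\eps_W$ at the vertical arrow $\omega_x$ gives
\[
\eps_{WV}\circ W\omega_x=|W|(\eps_V\circ\omega_x)\circ\eps_W=|W|(\alpha_x\circ\eps_U)\circ\eps_W=|W|(\alpha_x)\circ\eps_{WU}.
\]
Naturality of $\alpha$ at the arrow $\eps_W$ gives
\[
\eps_{VW}\circ\omega_{Wx}=|V|(\eps_W)\circ\alpha_{Wx}\circ\eps_U=\alpha_{|W|x}\circ|U|(\eps_W)\circ\eps_U=\alpha_{|W|x}\circ\eps_{UW}.
\]
Item 3 holds because $\eps_U$ and $\eps_V$ are invertible.
\end{proof}

\begin{lemma}\label{lem:modifications}
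Let $G,G'\colon\E\to\E'$ be Cartesian over $K,K'$, with corresponding transformations $\tau,\tau'$, and let $\kappa\colon K\Rightarrow K'$ be invertible. Erasure is a bijection from modifications $M\colon\tau\Rrightarrow\kappa^*\tau'$ to natural transformations $\alpha\colon G\Rightarrow G'$ over $\kappa$, and $M$ is invertible if and only if $\alpha$ is. The same holds for modifications $(\kappa^{-1})^*\tau\Rrightarrow\tau'$ and, when $\kappa=1$, for modifications $\tau\Rrightarrow\tau'$.
\end{lemma}
\begin{proof}
In the three cases, $M$ erases to $\alpha$ exactly when
\[
\alpha=c_\kappa\circ M,\qquad\alpha\circ c_{\kappa^{-1}}=M,\qquad\alpha=M,
\]
respectively. By Proposition \ref{prop:classical}(2), the modifications $M$ are the vertical natural transformations between the corresponding functors. By Proposition \ref{prop:classical}(3), $c_\kappa$ and $c_{\kappa^{-1}}$ are natural isomorphisms over $\kappa$ and $\kappa^{-1}$. So each equation defines a bijection that preserves and reflects invertibility.
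\end{proof}

\subsection{Proof of the Representation Theorem}

By Proposition \ref{prop:classical}(1), the fibres of a cloven graph form an indexed graph, in which $L$ and $R$ are the restrictions of $\src$ and $\tgt$. By Lemma \ref{lem:strings}, we have $F_k=F_{P_k}$, and the bijection of Proposition \ref{prop:classical}(1) respects products and pairings, since these are componentwise on both sides.

\begin{prop}\label{prop:objects}
The double fibration structures on a cloven graph over $\BB$ are in bijection with the lax double pseudo functor structures on its indexed graph of fibres.
\end{prop}
\begin{proof}
We first match the data. By Proposition \ref{prop:classical}(1), the transformations $\phi$ and $\iota$ correspond to Cartesian functors $\otimes\colon\E_2\to\E_1$ and $y\colon\E_0\to\E_1$ over those of $\BB$. The equations in Definition \ref{def:lax}(1) become the equations for the source and target of $\otimes$ and $y$. By Lemma \ref{lem:modifications}, the invertible modifications $\Phi,\Lambda_l,\Lambda_r$ correspond to their erasures, the natural isomorphisms
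\begin{equation}\label{eq:bars}
\bar\fa=c_\fa\circ\Phi,\qquad\bar\fl=c_\fl\circ\Lambda_l,\qquad\bar\fr=c_\fr\circ\Lambda_r
\end{equation}
over $\fa,\fl,\fr$. Since $\src$ preserves the cleavage and $\fa$ is globular, $\src(\bar\fa)=c_1\circ L\Phi$. This is an identity exactly when $L\Phi=\eta$. The same applies to $\tgt$ and to the unitors, so the globularity conditions agree.

We now match the axioms. The cleavage of $P_2$ is componentwise, so
\[
c_{(\fa,1)}\circ(\Phi,\eta)=(\bar\fa,1).
\]
Thus $\Phi\times1$ erases to $\bar\fa\times1$, and likewise for the other products of a modification with $1$. Fix a string $s\in\B_4$. At $s$, each side of \eqref{F1} is a composite of whiskered modifications and constraints. By Lemma \ref{lem:erasure}(1) and (2), the two sides erase to
\[
\bar\fa\circ\bar\fa\qquad\text{and}\qquad(1\otimes\bar\fa)\circ\bar\fa\circ(\bar\fa\otimes1).
\]
By Lemma \ref{lem:erasure}(3), axiom \eqref{F1} holds at $s$ if and only if \eqref{D1} holds at every object of $\E_4$ over $s$. Letting $s$ vary, \eqref{F1} is equivalent to \eqref{D1} for $\EE$. In the same way, the two sides of \eqref{F2} erase to $(1\otimes\bar\fl)\circ\bar\fa$ and $\bar\fr\otimes1$, so \eqref{F2} is equivalent to \eqref{D2} for $\EE$.
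\end{proof}

\begin{prop}\label{prop:morphisms}
Let $P,P'$ be double fibrations corresponding to $F,F'$, and let $K\colon\BB\to\BB'$ be a pseudo double functor. Morphisms $(H,K)\colon P\to P'$ are in bijection with morphisms $(K,\tau)\colon F\to F'$. These bijections preserve identities and composites.
\end{prop}
\begin{proof}
By Proposition \ref{prop:classical}(1), the pair $\tau_0,\tau_1$ corresponds to a pair of Cartesian functors $H_0,H_1$ over $K_0,K_1$ commuting with $\src$ and $\tgt$. By Lemma \ref{lem:modifications}, the invertible modifications $\Tau$ and $\Iota$ correspond to their erasures, the natural isomorphisms
\[
\bar\kappa\colon Hw\otimes Hx\to H(w\otimes x)\qquad\text{and}\qquad\bar\upsilon\colon yHx\to Hyx
\]
over $\kappa$ and $\upsilon$. The globularity conditions agree, and products with $1$ erase to products with $1$, by the computations in the previous proof.

By Lemma \ref{lem:erasure}(1) and (2), the two sides of \eqref{F3} erase to
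\[
H\bar\fa\circ\bar\kappa\circ(\bar\kappa\otimes1)\qquad\text{and}\qquad\bar\kappa\circ(1\otimes\bar\kappa)\circ\bar\fa' .
\]
The sides of the first equation of \eqref{F4} erase to $H\bar\fl\circ\bar\kappa\circ(\bar\upsilon\otimes1)$ and $\bar\fl'$, and those of the second to $H\bar\fr\circ\bar\kappa\circ(1\otimes\bar\upsilon)$ and $\bar\fr'$. By Lemma \ref{lem:erasure}(3), axioms \eqref{F3} and \eqref{F4} are therefore equivalent to \eqref{D3} and \eqref{D4} for $H$.

For a composite, $\tau'_i\tau_i$ corresponds to $H'_iH_i$ by Proposition \ref{prop:classical}(1). Its modifications erase to $H'\bar\kappa\circ\bar\kappa'$ and $H'\bar\upsilon\circ\bar\upsilon'$, which are the comparison cells of $H'H$. The modifications of an identity morphism erase to identities.
\end{proof}

\begin{theo}[Representation Theorem]\label{thm:main}
Taking fibres gives an equivalence of categories
\[
\dblfib\simeq\ISpan
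\]
commuting with the projections to the base double categories. For every double category $\BB$, it also gives an equivalence
\[
\dblfib(\BB)\simeq\dbltwocat(\BB^{op},\Span(\cat)).
\]
Both restrict to the normalized objects. Both remain equivalences if $H$ is allowed to be lax and $\Tau,\Iota$ are allowed to be non-invertible.
\end{theo}
\begin{proof}
Propositions \ref{prop:objects} and \ref{prop:morphisms} define a fully faithful functor $\dblfib\to\ISpan$ that leaves $\BB$ and $K$ unchanged. Given $F$, let $P_i\colon\int F_i\to\B_i$ be the projections, and identify $F_i$ with $F_{P_i}$. By Proposition \ref{prop:classical}(1), the strict transformations $L,R$ come from cleavage-preserving functors $\src,\tgt$. This is a cloven graph, and Proposition \ref{prop:objects} makes it a double fibration with fibres $F$. The identification is an isomorphism over the identity of $\BB$, so the functor is essentially surjective.

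For a fixed base the argument is the same, with $K=1$ and the last case of Lemma \ref{lem:modifications} used for $\Tau$ and $\Iota$.

If $\BB$ is normalized, then by \eqref{eq:constraints} and \eqref{eq:bars} the cells $\bar\fl,\bar\fr$ are identities exactly when $\Lambda_l,\Lambda_r$ are the unit constraints. So $\EE$ is normalized exactly when $F$ is. Finally, the invertibility of $\Tau,\Iota$ was used only to match it with that of $\bar\kappa,\bar\upsilon$, so it can be dropped on both sides.
\end{proof}

\begin{remark}
The proof also applies with the convention of Remark \ref{rem:conventions}(3). One uses the second case of Lemma \ref{lem:modifications} in place of the first, and the modifications still erase to $\bar\fa,\bar\fl,\bar\fr,\bar\kappa,\bar\upsilon$. If morphisms are written as transformations $F\Rightarrow F'K^{op}$, then $\Phi',\Lambda'_l,\Lambda'_r$ are replaced in \eqref{F3} and \eqref{F4} by the structure modifications of $F'K^{op}$. Each of these is pasted from the corresponding modification of $F'$ and constraints, so it has the same erasure.
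\end{remark}

\subsection{Elements Correspondence and Examples}

The proof gives the inverse equivalence explicitly. Its total double category has $\E_i=\int F_i$, in which an arrow $(\theta,u)$ is the composite $c_\theta\circ u$. Writing $\phi_{\theta,\delta}$ and $\iota_f$ for the pseudo naturality constraints, equations \eqref{eq:pseudonat} and \eqref{eq:bars} yield
\begin{gather*}
(m,w)\otimes(n,x)=\big(m\otimes n,\ \phi(w,x)\big),\qquad
(\theta,u)\otimes(\delta,u')=\big(\theta\otimes\delta,\ \phi_{\theta,\delta}\circ\phi(u,u')\big),\\
y(A,x)=(yA,\ \iota x),\qquad y(f,u)=\big(yf,\ \iota_f\circ\iota(u)\big),\\
\bar\fa=(\fa,\Phi),\qquad\bar\fl=(\fl,\Lambda_l),\qquad\bar\fr=(\fr,\Lambda_r).
\end{gather*}
This is the double category of elements of \cite[\S 3.5]{CLPS}.

\begin{example}
When $\B_0$ and $\E_0$ are terminal, $P$ is a monoidal fibration and $F$ is a lax monoidal pseudo functor into $(\cat,\times)$. Theorem \ref{thm:main} then gives the equivalence of categories underlying the monoidal Grothendieck construction of \cite{MV}.
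\end{example}

\begin{example}
The fibrations $P_0,P_1$ are discrete exactly when $F_0,F_1$ take values in discrete categories. All constraints and modifications are then identities, and $F$ is a lax double functor into spans of sets. This recovers the equivalence of categories in \cite{Lambert}, over an arbitrary pseudo base.
\end{example}

\appendix
\section{Cartesian Functors and Pseudo Natural Transformations}\label{sec:app}

\begin{proof}[Proof of Proposition \ref{prop:classical}]
Throughout we use that two parallel vertical arrows are equal if they become equal after composition with a Cartesian arrow.

For item 1, take functors $\tau_b\colon\E_b\to\E'_{Kb}$ and natural isomorphisms $\tau_f\colon\tau_af^*\Rightarrow(Kf)^*\tau_b$. By \eqref{eq:pseudonat}, a Cartesian functor inducing them must be given by $Gx=\tau x$ and
\begin{equation}\label{eq:G}
G(c_f\circ u)=c_{Kf}\circ\tau_f\circ\tau(u)\qquad(u\text{ vertical}).
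\end{equation}
Take this as the definition of $G$. The two axioms for a pseudo natural transformation are
\[
\tau_{1}\circ\tau(\eta)=\eta\qquad\text{and}\qquad\tau_{gf}\circ\tau(\gamma)=\gamma\circ(Kf)^*\tau_g\circ\tau_f ,
\]
where $\tau_1$ is the constraint at an identity arrow. Composing them with $c_1$ and $c_{K(gf)}$ and using \eqref{eq:constraints}, we see that they are equivalent to
\begin{equation}\label{eq:Gaxioms}
G(1)=1\qquad\text{and}\qquad G(c_gc_f)=G(c_g)\,G(c_f).
\end{equation}
So they hold if $G$ is a functor.

Conversely, assume \eqref{eq:Gaxioms}. By \eqref{eq:G}, we have $G(ku)=G(k)\,\tau(u)$ for any arrow $k$ and vertical $u$. In particular $G$ restricts to $\tau_b$ on fibres. Naturality of $\tau_f$ gives $G(c_f)\,\tau(f^*u')=\tau(u')\,G(c_f)$ for vertical $u'$. Hence
\begin{align*}
G(c_gu'c_fu)&=G(c_gc_f)\,\tau(f^*u')\,\tau(u)\\
&=G(c_g)\,\tau(u')\,G(c_f)\,\tau(u)=G(c_gu')\,G(c_fu),
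\end{align*}
and $G$ is a functor. It is Cartesian because $G(c_f)=c_{Kf}\circ\tau_f$ is Cartesian, and it preserves the cleavage exactly when every $\tau_f$ is an identity. Identity functors correspond to identity transformations. For $G'$ over $K'$, we have
\[
G'G(c_f)=c_{K'Kf}\circ G'_{Kf}\circ G'(G_f),
\]
so $(G'G)_f$ is the constraint of the composite transformation.

For item 2, take vertical arrows $M_x\colon Gx\to G'x$ that are natural on each fibre. The modification axiom is $G'_f\circ M_{f^*x}=(Kf)^*M_x\circ G_f$. After composition with $c_{Kf}$ it reads $G'(c_f)\circ M_{f^*x}=M_x\circ G(c_f)$. This is naturality at $c_f$, and the chosen lifts and the vertical arrows generate $\E$.

For item 3, naturality of $c_\kappa$ at vertical arrows is the first equation of \eqref{eq:constraints}. For $f\colon a\to b$, the constraint of $\kappa^*\tau$ is $\gamma^{-1}\circ\gamma\circ\kappa_a^*\tau_f$, which passes through $(Kf\circ\kappa_a)^*=(\kappa_b\circ Jf)^*$. Therefore
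\begin{align*}
c_{\kappa_b}\circ(\kappa^*G)(c_f)&=c_{\kappa_b}\circ c_{Jf}\circ\gamma^{-1}\circ\gamma\circ\kappa_a^*\tau_f\\
&=c_{Kf}\circ c_{\kappa_a}\circ\kappa_a^*\tau_f=G(c_f)\circ c_{\kappa_a},
\end{align*}
which is naturality at $c_f$.
\end{proof}

\end{document}
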